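# Iterated convolutions of resurgent functions, one factor at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamimoto and Sauzin proved that resurgent series can be substituted into convergent power series. Their proof rests on a bound $c^n/n!$ for $n$-fold convolutions, obtained by deforming an $n$-dimensional simplex in a product of Riemann surfaces. We prove both results by induction on $n$, using one contour in the plane, Gronwall's lemma and Cauchy's theorem. The induction gives the stronger bound $CL^n/n!$, where $L$ bounds the length of the path of continuation and $C$ does not depend on $n$.

## 1. Definitions and results

### Definitions

We use the definitions of [KS], phrased in terms of paths.

A *path* is a Lipschitz map $\gamma:[0,T]\to\mathbb C$ with $\gamma(0)=0$. Write $\ell(\gamma)$ for its length and $\gamma_{|t}$ for its restriction to $[0,t]$. Put
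$$\tilde\gamma(t)=\big(\ell(\gamma_{|t}),\gamma(t)\big)\in\mathbb R\times\mathbb C,$$
where $\mathbb R\times\mathbb C$ has the Euclidean norm. If a germ $f\in\mathbb C\{\zeta\}$ continues analytically along $\gamma$, then $f(\gamma)$ denotes the value reached at the endpoint.

A germ is *endlessly continuable* if for each $L>0$ there is a finite set $E_L\subset\mathbb C$ such that the germ continues along every path of length $<L$ that avoids $E_L$ after time $0$. A formal series $\varphi=\sum_{j\ge0}a_jz^{-j}$ is *resurgent* if its Borel transform $\hat\varphi=\sum_{j\ge1}a_j\zeta^{j-1}/(j-1)!$ is endlessly continuable. For series without constant term, the Borel transform turns products into convolutions
$$(f*g)(\zeta)=\int_0^\zeta f(\zeta-\xi)g(\xi)\,d\xi .$$

A *discrete filtered set* (d.f.s.) is an increasing family $\Omega=(\Omega_\lambda)_{\lambda\ge0}$ of finite subsets of $\mathbb C$, with $\Omega_\lambda=\emptyset$ for some $\lambda>0$. Put
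$$S_\Omega=\{(\lambda,\omega):\omega\in\Omega_\lambda\},\qquad d_\Omega(v)=\operatorname{dist}(v,S_\Omega)\in[0,\infty],\qquad \operatorname{cl}_\Omega(\gamma)=\min_t d_\Omega(\tilde\gamma(t)).$$
We call $\operatorname{cl}_\Omega(\gamma)$ the *clearance* of $\gamma$. A path is *$\Omega$-allowed* if its clearance is positive. A germ is *$\Omega$-continuable* if it continues along all $\Omega$-allowed paths. For such a germ, set
$$\|f\|_\Omega^{\delta,L}=\sup\{|f(\gamma)|:\ \operatorname{cl}_\Omega(\gamma)\ge\delta,\ \ell(\gamma)\le L\},\qquad \sup\emptyset=0 .$$
These are exactly the seminorms of [KS].

The *sum* $A*B$ of two d.f.s. is defined by $S_{A*B}=S_A\cup S_B\cup(S_A+S_B)$. Hence
$$d_{A*B}\le\min(d_A,d_B),\qquad d_{A*B}(v+w)\le d_A(v)+d_B(w).\tag{1}$$
The union $\Omega^{*\infty}$ of all the iterated sums $\Omega^{*n}$ is again a d.f.s. Indeed, if $\Omega_\tau=\emptyset$, its elements of level $\lambda$ are sums of at most $\lambda/\tau$ elements of $\Omega_\lambda$.

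### Results

**Theorem A.** *Let $0<\delta\le L$ and $\varepsilon=\delta^2/(8L)$. There is a constant $C=C(\delta,L)\ge1$ with the following property. Let $n\ge1$, let $\Omega_1,\dots,\Omega_n$ be d.f.s. with sum $\Omega$, and let $f_j$ be $\Omega_j$-continuable. Then $1*f_1*\cdots*f_n$ is $\Omega$-continuable, and*
$$\|1*f_1*\cdots*f_n\|_\Omega^{\delta,L}\le C\,\frac{L^n}{n!}\ \sup_{L_1+\dots+L_n=L}\ \prod_{j=1}^n\|f_j\|_{\Omega_j}^{\varepsilon,L_j}.$$

The case $\delta>L$ reduces to $\delta=L$, since the left side is non-increasing in $\delta$.

**Theorem B.** *Let $\varphi_1,\dots,\varphi_r\in z^{-1}\mathbb C[[z^{-1}]]$.*

1. *If the $\varphi_j$ are resurgent and $F\in\mathbb C\{x_1,\dots,x_r\}$, then $F(\varphi_1,\dots,\varphi_r)$ is resurgent.*
2. *More precisely, let $\hat\varphi_j$ be $\Omega_j$-continuable. Let $F=\sum_{k\in\mathbb N^r}F_k(z)x^k$, where $F_k\in\mathbb C[[z^{-1}]]$ has constant term $c_k$ and $\hat F_k$ is $\Omega_0$-continuable. Suppose that for all $\delta,L$ there is $Q$ with $|c_k|+\|\hat F_k\|^{\delta,L}_{\Omega_0}\le Q^{|k|+1}$ for all $k$. Then the Borel transform of $F(\varphi_1,\dots,\varphi_r)$ is $\Omega'$-continuable, where $\Omega'=\Omega_0*(\Omega_1*\cdots*\Omega_r)^{*\infty}$.*

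### Previous work

These stability properties were stated by Écalle [E] and discussed by Candelpergher, Nosmas and Pham [CNP]. For singularities in a fixed closed discrete set, Sauzin treated two factors in [S13], and $n$ factors and substitution in [S15]. Delabaere and Ou [DO] treated two factors for filtered sets. Nikolaev [N] has recently given a geometric generalisation of the two-factor theorem.

The general result is due to Kamimoto and Sauzin. Theorem B is [KS, Theorems 1.3 and 5.2]. Their estimate [KS, Theorems 4.1 and 4.8] is Theorem A with $c^n$ in place of $CL^n$ and some $\delta'(\delta,L)$ in place of $\varepsilon$, under the hypothesis $(\Omega_j)_{4\delta}=\emptyset$. It follows from Theorem A with $c=CL$.

I know of no complete proof in this generality other than theirs, whose method is developed further in [K]. It constructs a Riemann surface $X_\Omega$ and deforms an $n$-simplex in $X_\Omega^n$ by a system of $n$ coupled differential equations. It then applies a continuation formula proved with integration currents in [S15], and bounds an $n\times n$ Jacobian.

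### What is new

**The proof.** None of that machinery is needed. The obstacle to a plain induction on $n$ is that each convolution loses some clearance and costs a large constant. We use an asymmetric contour whose last stretch is the path $\gamma$ itself, and on that stretch nothing is lost. On the rest of the contour, the induction hypothesis is needed only for paths *shorter than $\gamma$ by a fixed amount*. This gain in length pays for both losses.

**The estimate.** The factor $L^n/n!$ is optimal, as $f_j=1$, $\Omega_j=\emptyset$ shows. In [KS], $c/L$ is exponentially large in $L/\delta$ and $\delta'/\delta$ is exponentially small. Our $C$ is very large, however, so their numerical constant is better for small $n$.

Sections 2–4 contain the whole proof and use only textbook facts. Section 5, which is not needed for Theorems A and B, reproves two further theorems of [KS].

Three ideas are borrowed. Moving a contour by a vector field comes from [CNP, S13]. Recording length as an extra coordinate comes from [KS]. Clearances that grow with the distance travelled resemble the removed discs of growing radii that I recall from work on lattices of singularities, such as [OSS].

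## 2. Two factors

We use the elementary fact behind the monodromy theorem [Co, Ch. IX].

**(M)** *Suppose $f$ continues along $\gamma$, and let $f_t$ be the germ reached at time $t$. The radii of convergence of the $f_t$ have a positive infimum $R$. If $\gamma_1$ is a path with $\sup|\gamma_1-\gamma|<R$, then the germs of the same functions $f_t$ at the points $\gamma_1(t)$ continue $f$ along $\gamma_1$.*

Thus, if $f$ continues along each path of a continuous family, then locally in the parameter and in time the germs reached belong to a single holomorphic function. In particular, a germ that continues along all radii of a disc is holomorphic in that disc.

**Lemma 1.** *Let $f$ be $A$-continuable and $g$ be $B$-continuable. Let $\gamma:[0,T]\to\mathbb C$ be a path of length $\ell\le L$, and put $\lambda(s)=\ell(\gamma_{|s})$ and $\kappa=\operatorname{cl}_{A*B}(\gamma)$. Suppose $\varepsilon,\rho>0$ satisfy*
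$$\kappa>2\varepsilon,\qquad d_A(0)\ge2\varepsilon+\sqrt2\,\rho,$$
*and put $K=\sqrt2\,e^{\sqrt2L/\varepsilon}$. Then $f*g$ continues along $\gamma$, and*
$$(f*g)(\gamma)=\int_0^T f(\alpha_s)\,g(\beta_s)\,\partial_s\beta_s(T)\,ds\tag{2}$$
*for paths $\alpha_s,\beta_s:[0,T]\to\mathbb C$ with the following properties.*

- **(a)** *$\ell(\alpha_s)+\ell(\beta_s)=\ell$ for all $s$, and $|\partial_s\beta_s(T)|\le K\lambda'(s)$ for almost all $s$.*
- **(b)** *$\operatorname{cl}_A(\alpha_s)\ge\varepsilon$ and $\operatorname{cl}_B(\beta_s)\ge\kappa-2\varepsilon$.*
- **(c)** *If $\lambda(s)\ge\ell-\rho$, then $\beta_s$ is $\gamma$ stopped at time $s$. Otherwise $\ell(\beta_s)\le\ell-\rho$.*

*Proof.* We share the motion of $\gamma$ between two paths. Until time $s$, the path $\beta_s$ takes all of it. Afterwards $\alpha_s$ takes it, except that $\alpha_s$ hands it back when it comes close to $S_A$.

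*Step 1: construction and (a).* Let
$$\chi(v)=\min\big(1,\ \max(0,\ d_A(v)/\varepsilon-1)\big).$$
This function is $1/\varepsilon$-Lipschitz. It vanishes where $d_A\le\varepsilon$ and equals $1$ where $d_A\ge2\varepsilon$. Define
$$v_s(t)=0\quad(t\le s),\qquad v_s(t)=\int_s^t\chi(v_s(\tau))\,\tilde\gamma'(\tau)\,d\tau\quad(t\ge s),\qquad w_s=\tilde\gamma-v_s .$$
The integral equation has a unique solution by Picard iteration.

Both $v_s'$ and $w_s'$ are nonnegative multiples of $\tilde\gamma'=(|\gamma'|,\gamma')$. Hence $v_s=\tilde\alpha_s$ and $w_s=\tilde\beta_s$ for paths with $\alpha_s+\beta_s=\gamma$ and $\ell(\alpha_s)+\ell(\beta_s)=\ell$.

Since $|\tilde\gamma'|=\sqrt2\,\lambda'$, we have
$$|v_{s_1}(t)-v_{s_2}(t)|\le\sqrt2\,|\lambda(s_1)-\lambda(s_2)|+\frac{\sqrt2}{\varepsilon}\int_0^t|v_{s_1}-v_{s_2}|\,\lambda'\,d\tau .$$
By Gronwall's lemma the left side is at most $K|\lambda(s_1)-\lambda(s_2)|$. This proves (a), and shows that $\alpha_s(t)$ and $\beta_s(t)$ are Lipschitz in $(s,t)$.

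*Step 2: proof of (b).* A Lipschitz curve that starts in a closed set, and has velocity zero at almost all times when it is outside that set, never leaves the set. Now $v_s$ and $w_s$ start at $0$, where $d_A,d_B\ge\kappa$ by (1). So it suffices to check (b) at times when they move.

If $v_s$ moves, then $\chi(v_s)>0$, so $d_A(v_s)>\varepsilon$.

Until time $s$ we have $w_s=\tilde\gamma$, so $d_B(w_s)\ge\kappa$. If $w_s$ moves after time $s$, then $\chi(v_s)<1$, so $d_A(v_s)<2\varepsilon$. By (1),
$$d_B(w_s)\ge d_{A*B}(\tilde\gamma)-d_A(v_s)\ge\kappa-2\varepsilon .$$

*Step 3: proof of (c).* By hypothesis $\chi=1$ on the ball $|v|\le\sqrt2\rho$. By uniqueness, $v_s(t)=\tilde\gamma(t)-\tilde\gamma(s)$ for $t\ge s$ as long as $\lambda(t)-\lambda(s)\le\rho$. If $\lambda(s)\ge\ell-\rho$, this lasts until time $T$, so $\beta_s$ stays at $\gamma(s)$. Otherwise $\ell(\alpha_s)\ge\rho$, and so $\ell(\beta_s)\le\ell-\rho$.

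*Step 4: proof of (2).* This is the usual deformation argument (compare [S13, §5]). Since $\chi(\tilde\gamma)=1$, uniqueness gives $v_0=\tilde\gamma$. Also $v_T=0$. So for each $t$, the curve $s\mapsto\beta_s(t)$ runs from $0$ to $\gamma(t)$.

By (b), $f$ continues along $\alpha_s$ and $g$ along $\beta_s$. Let $f_{s,t}$ and $g_{s,t}$ be the germs reached at time $t$. By (M) and compactness, their radii of convergence are bounded below. For $\zeta$ near $\gamma(t)$, put
$$H_t(\zeta)=\int f_{s,t}(\zeta-\xi)\,g_{s,t}(\xi)\,d\xi .$$
The contour is $\xi=\beta_s(t)$, $0\le s\le T$, followed by the segment $[\gamma(t),\zeta]$, on which we take $s=T$. Since $\gamma(t)-\beta_s(t)=\alpha_s(t)$, the function $H_t$ is well defined and holomorphic near $\gamma(t)$. Clearly $H_0=f*g$.

Fix $t_0$. By (M) and compactness, we can cut the $s$-interval at finitely many points $s_i$ so that the following holds for $t$ near $t_0$ and $\zeta$ near $\gamma(t_0)$. Each piece of the contour lies in a fixed disc, on which its integrand is a holomorphic function of $\xi$ that does not depend on $t$. Consecutive integrands agree near the point $\beta_{s_i}(t_0)$ where their pieces meet.

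Apply Cauchy's theorem in each disc to compare the contours for $t$ and $t_0$. The integrals over the connecting segments $[\beta_{s_i}(t_0),\beta_{s_i}(t)]$ cancel in pairs, and both contours run from $0$ to $\zeta$. Hence $H_t(\zeta)=H_{t_0}(\zeta)$.

So $(H_t)$ is an analytic continuation of $f*g$ along $\gamma$. Evaluating $H_T$ at $\gamma(T)$ gives (2). ∎

Every $A*B$-allowed path satisfies the hypotheses for small $\varepsilon$ and $\rho$. Therefore *$f*g$ is $A*B$-continuable.*

## 3. Proof of Theorem A

Put $h_0=1$ and $B_0=\emptyset$, and let
$$h_m=f_m*h_{m-1},\qquad B_m=\Omega_m*B_{m-1}\qquad(1\le m\le n).$$
By Section 2, $h_m$ is $B_m$-continuable. For the estimate we may assume that some path has $\Omega$-clearance at least $\delta$. Then $d_{\Omega_j}(0)\ge\delta$ for all $j$.

Let $\rho=\delta/2$ and $q=1-\rho/L\in(0,1)$, and let $K$ be as in Lemma 1. Our choice of $\varepsilon$ gives
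$$2\varepsilon=\frac\delta2\cdot\frac\rho L\le\frac\delta4,\qquad 2\varepsilon+\sqrt2\rho\le\delta .\tag{3}$$
Call a path $\gamma$ *$m$-good* if
$$\ell(\gamma)\le L\qquad\text{and}\qquad\operatorname{cl}_{B_m}(\gamma)\ge\frac\delta2\Big(1+\frac{\ell(\gamma)}L\Big).$$
Let $N_m(\ell)$ be the supremum of $\prod_{j\le m}|f_j(\gamma_j)|$ over paths $\gamma_j$ with $\operatorname{cl}_{\Omega_j}(\gamma_j)\ge\varepsilon$ and $\sum_j\ell(\gamma_j)\le\ell$. In particular $N_0=1$.

**Claim.** *If $\gamma$ is $m$-good and has length $\ell$, then*
$$|h_m(\gamma)|\le C_m\frac{\ell^m}{m!}N_m(\ell),\qquad\text{where } C_m=\prod_{k=1}^m\big(1+Kkq^{k-1}\big).$$

This is trivial for $m=0$. For $m\ge1$, the inequalities (3) allow us to apply Lemma 1 with $f=f_m$, $g=h_{m-1}$, $A=\Omega_m$ and $B=B_{m-1}$. There are two ranges of $s$.

- If $\lambda(s)\ge\ell-\rho$, then $\beta_s$ is an initial part of $\gamma$, so it is $(m-1)$-good. Here $\ell(\beta_s)=\lambda(s)$, and $|\partial_s\beta_s(T)|=\lambda'(s)$ almost everywhere.
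- Otherwise $\ell(\beta_s)\le\ell-\rho\le q\ell$. By (b) and (3),
$$\operatorname{cl}_{B_{m-1}}(\beta_s)\ge\frac\delta2\Big(1+\frac\ell L\Big)-2\varepsilon=\frac\delta2\Big(1+\frac{\ell-\rho}L\Big),$$
so $\beta_s$ is again $(m-1)$-good.

By (a) and (b), we also have $|f_m(\alpha_s)|\,N_{m-1}(\ell(\beta_s))\le N_m(\ell)$. Insert the induction hypothesis into (2) and bound the two ranges separately:
$$
\begin{aligned}
|h_m(\gamma)|&\le\frac{C_{m-1}N_m(\ell)}{(m-1)!}\left(\int_0^T\lambda^{m-1}\lambda'\,ds+(q\ell)^{m-1}\int_0^TK\lambda'\,ds\right)\\
&=C_{m-1}\big(1+Kmq^{m-1}\big)\frac{\ell^m}{m!}N_m(\ell).
\end{aligned}
$$
This proves the claim.

Since $\sum_k kq^{k-1}=(1-q)^{-2}=4L^2/\delta^2$, every $C_m$ is at most
$$C=\exp(4KL^2/\delta^2).$$
Every path of length at most $L$ and $\Omega$-clearance at least $\delta$ is $n$-good. Finally, for $\ell\le L$, the number $N_n(\ell)$ is at most the supremum in Theorem A. ∎

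## 4. Proof of Theorem B

We need three routine facts. The third is [KS, Theorem 2.13], and we give a shortened form of their argument.

**Lemma 2.**

1. *The seminorms of an $\Omega$-continuable germ are finite.*
2. *If the germs $g_k$ are $\Omega$-continuable and $\sum_k\|g_k\|_\Omega^{\delta,L}<\infty$ whenever $0<\delta\le L$, then $\sum_kg_k$ converges uniformly near $0$ to an $\Omega$-continuable germ.*
3. *A germ is endlessly continuable if and only if it is $\Omega$-continuable for some d.f.s. $\Omega$.*

*Proof.* 1. After reparametrisation, the supremum is over the $L$-Lipschitz paths on $[0,1]$ with clearance at least $\delta$. This set is closed under uniform convergence, because length is lower semicontinuous and $d_\Omega(\lambda,\zeta)$ is continuous and non-increasing in $\lambda$. It is therefore compact by Arzelà–Ascoli. The map $\gamma\mapsto f(\gamma)$ is continuous on it by (M).

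2\. Let $\gamma$ have clearance at least $3\delta>0$. Any $\gamma_{|t}$ followed by a segment of length at most $\delta$ has clearance at least $\delta$. So the germ of $g_k$ reached at time $t$ is holomorphic in the disc of radius $\delta$ about $\gamma(t)$, and is bounded there by $\|g_k\|_\Omega^{\delta,\ell(\gamma)+\delta}$. The series converges uniformly on each of these discs, and the sums form a continuation along $\gamma$.

3\. A path of length $<L$ that avoids $\Omega_L$ after time $0$ is $\Omega$-allowed. This proves "if".

Conversely, let $f$ be endlessly continuable and holomorphic for $|\zeta|<\tau$. Put
$$\Omega_\lambda=\bigcup_{k\in\mathbb Z,\ 1\le k\le\lambda/\tau}E_{(k+1)\tau}.$$
Suppose that continuation fails along an $\Omega$-allowed path $\gamma$, parametrised by arc length. Let $T$ be the least time such that $f$ does not continue along $\gamma_{|T}$. Then $T\ge\tau$. For $L=(\lfloor T/\tau\rfloor+1)\tau$ we have $T<L$ and $E_L\subset\Omega_T$, so $\gamma(T)\notin E_L$. Choose $t\in(0,T)$ such that $\gamma([t,T])$ misses $E_L$.

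Inscribe a fine polygon in $\gamma_{|t}$, and move its interior vertices slightly into general position. The new polygon avoids $E_L$ after time $0$ and has length less than $t+L-T$. By (M), it leads to the same germ as $\gamma_{|t}$. Followed by $\gamma|_{[t,T]}$, it is a path of length $<L$ that avoids $E_L$ after time $0$. So $f$ continues along it, and hence along $\gamma_{|T}$, a contradiction. ∎

*Proof of Theorem B.* We first prove part 2. Let $\psi=F(\varphi_1,\dots,\varphi_r)$. The Borel transform of $z^{-1}\psi$ is the formally convergent sum $\sum_kg_k$, where
$$g_k=c_k\,\big(1*\hat\varphi_1^{*k_1}*\cdots*\hat\varphi_r^{*k_r}\big)+1*\hat F_k*\hat\varphi_1^{*k_1}*\cdots*\hat\varphi_r^{*k_r}.$$
Enlarging a d.f.s. preserves continuability and can only decrease seminorms. So by Theorem A and Lemma 2(1), each $g_k$ is $\Omega'$-continuable, and
$$\|g_k\|_{\Omega'}^{\delta,L}\le Q_1^{|k|+1}/|k|!$$
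with $Q_1$ independent of $k$. These bounds are summable over $k\in\mathbb N^r$. By Lemma 2(2), $\sum_kg_k$ is $\Omega'$-continuable. So is its derivative, which is $\hat\psi$.

Part 1 follows by taking $F_k=c_k$ and using Lemma 2(3). ∎

## 5. Two complements

### The universal Riemann surface

An *$\Omega$-endless surface* is a connected pointed Riemann surface $(X,o)$ with a local biholomorphism $p:X\to\mathbb C$ such that $p(o)=0$ and every $\Omega$-allowed path lifts from $o$. Morphisms are pointed holomorphic maps over $\mathbb C$.

**Theorem C** ([KS, Theorem 3.2]). *There is an $\Omega$-endless surface $X_\Omega$ with a unique morphism to every $\Omega$-endless surface. It is unique up to isomorphism and simply connected.*

The following proof does not give the explicit description by cut planes found in [KS].

*Proof.* Identify two allowed paths if their lifts have the same endpoint in every $\Omega$-endless surface $X$, including $X=\mathbb C$. Let $X_\Omega$ be the set of classes, and let $q_X:X_\Omega\to X$ be the endpoint map.

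For an allowed path $\gamma$, let $D_\gamma$ be an open disc about its endpoint, of radius at most $\operatorname{cl}_\Omega(\gamma)/3$. For $\zeta\in D_\gamma$, let $\sigma_\gamma(\zeta)$ be the class of $\gamma$ followed by the segment to $\zeta$. All these segments lift to each $X$. By lifting of homotopies [Fo, §4], $q_X\sigma_\gamma$ is a holomorphic section of $p$ over $D_\gamma$.

Two sections that agree at a point of the connected set $D_\gamma\cap D_{\gamma_1}$ agree throughout it. Since this holds in every $X$, it holds for $\sigma_\gamma$ and $\sigma_{\gamma_1}$. Hence the $\sigma_\gamma$ form an atlas whose transition maps are identities, and $X_\Omega$ is Hausdorff.

For $t$ near $t_0$ we have $[\gamma_{|t}]=\sigma_{\gamma_{|t_0}}(\gamma(t))$, by uniqueness of lifts in each $X$. So $t\mapsto[\gamma_{|t}]$ lifts $\gamma$, and $X_\Omega$ is connected and $\Omega$-endless. Each $q_X$ is a morphism, and is the only one by uniqueness of lifts. Uniqueness of $X_\Omega$ follows.

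The universal cover of $X_\Omega$ is also $\Omega$-endless, so it receives a morphism from $X_\Omega$. By uniqueness, this morphism is a section of the covering. A connected covering with a section is an isomorphism. ∎

### Bounded direction variation

Call a path *regular* if it is $C^1$ with Lipschitz, nowhere vanishing derivative; we include the path defined on $[0,0]$. Let $V(\gamma)$ be the total variation of $\arg\gamma'$.

A *discrete doubly filtered set* is a family of finite sets $\Omega_{\lambda,\mu}$, increasing in both indices, which for some $\lambda>0$ is empty for all $\mu$. Sums are formed for each fixed $\mu$. Let $D_\Omega(\mu,v)$ be the distance to $\{(\mu,\lambda,\omega):\omega\in\Omega_{\lambda,\mu}\}$ in the norm $|\mu|+|v|$.

The clearance of a regular path is $\min_tD_\Omega(V(\gamma_{|t}),\tilde\gamma(t))$. Continuability and seminorms are defined as before, using regular paths only. The seminorm $\|\cdot\|_\Omega^{\delta,M,L}$ also requires $V(\gamma)\le M$.

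**Theorem D** (containing [KS, Theorem 4.15]). *If $(\Omega_j)_{\delta,\mu}=\emptyset$ for all $j$ and $\mu$, then Theorem A holds in this setting, with the same $M$ on both sides and with $\varepsilon/2$ in place of $\varepsilon$.*

*Proof.* Fix a regular path $\gamma_0$ with $V(\gamma_0)\le M$. Consider only paths $\gamma$ with $\gamma'=u\gamma_0'$, where $u$ is measurable and $0\le u\le1$. This class is closed under the passage from $\gamma$ to $\alpha_s$ and $\beta_s$.

Replace $d_\Omega(v)$ by
$$d_\Omega(t,v)=D_\Omega(V(\gamma_{0|t}),v).$$
This function is continuous, $1$-Lipschitz in $v$ and non-increasing in $t$. It satisfies (1) for each $t$, and $d_{\Omega_j}(t,0)\ge\delta$. Replace clearance by *moving clearance*: the essential infimum of $d_\Omega(t,\tilde\gamma(t))$ over $\{u>0\}$.

Run Sections 2 and 3 with these replacements, so that $\chi$ also depends on $t$. Step 2 checks exactly the times of motion. We still have $v_0=\tilde\gamma$, because $\chi(t,\tilde\gamma(t))=1$ at almost all times when $\gamma$ moves. The only further input needed is the following statement, for $f=f_j$ and $\Omega=\Omega_j$.

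*If $\gamma$ has moving clearance at least $\kappa\in(0,\delta]$, then $f$ continues along $\gamma$, and $|f(\gamma)|\le\|f\|_\Omega^{\kappa/2,M,\ell(\gamma)}$.*

We may assume that $\gamma$ is not constant, and cut it off when it stops for the last time. Then $d_\Omega(t,\tilde\gamma(t))\ge\kappa$ for all $t$. This holds on the essential support of $u$ by continuity, and during pauses by monotonicity in $t$.

Approximate $u$ in $L^1$ by smooth positive functions, scaled to preserve the length. We obtain regular paths $\gamma_k$ with $V(\gamma_{k|t})=V(\gamma_{0|t})$ and $\tilde\gamma_k\to\tilde\gamma$ uniformly. For large $k$ their clearance is at least $\kappa/2$. By (M), it remains to bound the radii of convergence along $\gamma_k$ from below, uniformly in $k$.

Put $\lambda_k(t)=\ell(\gamma_{k|t})$ and write $\gamma_k'=\lambda_k'e^{i\theta}$. For small $y\in\mathbb C$, the path $\gamma_k+y\lambda_k$ has derivative $\lambda_k'(e^{i\theta}+y)$. It is regular, and its length and variation up to any time differ from those of $\gamma_k$ by factors $1+O(|y|)$. So it is allowed for $|y|<\eta$, with $\eta>0$ independent of $k$.

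By (M), the germ reached along $\gamma_k$ at time $t$ therefore has radius of convergence at least $\eta\lambda_k(t)$. Its radius is also at least $R-\lambda_k(t)$, where $R$ is the radius of convergence of $f$. Together these give a uniform positive lower bound. ∎
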